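\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\LP}{LP$_\Q$}
\newcommand{\QHH}{$\Q$HH}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lk}{lk}

\title{The Gompf invariant and the finite type invariants\\ of combed 3-manifolds}
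\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Magot proved that the Gompf invariant of torsion combings has degree two with respect to Lagrangian-preserving surgeries. We determine how every finite type invariant of this theory depends on the combing. This is done for all compact connected oriented 3-manifolds, for torsion and non-torsion combings, and with values in any abelian group. Only the rational Euler class, the Gompf invariant and one invariant modulo 2 occur. In particular, the rational finite type invariants of torsion combings are the polynomials in the Gompf invariant whose coefficients are finite type invariants of the manifold. We also extend Magot's variation formula to arbitrary surgeries, and show that the Gompf invariant is of finite type for a class of surgeries exactly when these surgeries preserve Lagrangians.
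\end{abstract}

\section*{Introduction}
\renewcommand{\thetheorem}{\arabic{theorem}}

\subsection*{Context}

Let $\xi$ be an oriented plane field with torsion Euler class on a closed 3-manifold. R.~Gompf \cite{Go} attached to it the rational number $c_1(W)^2-2\chi(W)-3\sign(W)$, where $W$ is any almost complex 4-manifold that has $\xi$ as the field of complex tangencies of its boundary. C.~Lescop \cite{Le} recovered this number as a Pontrjagin number $p_1$ of the combing normal to $\xi$. J.-M.~Magot \cite{Ma} extended $p_1$ to manifolds with boundary. His main theorem computes the second variation of $p_1$ under Lagrangian-preserving replacements of rational homology handlebodies, and implies that $p_1$ is a finite type invariant of degree two.

This raises three questions. What are the other finite type invariants of combed manifolds? Can the torsion hypothesis be dropped? What happens for other surgeries? We answer the first by reducing the combed theory completely to the uncombed one, and we settle the other two.

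The closest earlier results, besides Magot's, are the following. D.~Moussard \cite{Mo} classified the rational finite type invariants of uncombed rational homology spheres. F.~Deloup and G.~Massuyeau \cite{DM} refined the Goussarov--Habiro theory to spin$^c$-manifolds and described its degree zero part. Lescop \cite{Le} in the lowest degree, and Y.~Mandin-Hubl\'e \cite{MH} in all degrees, showed that the configuration space invariants of a combed rational homology sphere depend on the combing only through $p_1$. We show that every rational finite type invariant has this property, and that with other coefficients exactly one more invariant is needed.

\subsection*{Conventions}

Manifolds are smooth, compact and oriented, and boundaries are oriented with the outward normal first. Homology has rational coefficients unless $\Z$ is written. Intersection numbers are denoted by $\langle\,,\rangle$, and linking numbers of rationally null-homologous cycles by $\lk$. The \emph{Lagrangian} of a 3-manifold $A$ is $\fL_A=\ker(H_1(\partial A)\to H_1(A))$. A \emph{\QHH} is a 3-manifold with the rational homology of a handlebody. The letter $G$ stands for an arbitrary abelian group.

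\subsection*{Setting and statements}

As in \cite{Ma}, a \emph{combing} of $M$ is a unit vector field $X$ together with a unit section $\sigma$ of $X^\perp$ over $\partial M$. It trivializes $TM$ along $\partial M$, and homotopies fix this trivialization. Let $e(X)\in H_1(M)$ be the Poincar\'e dual of the rational Euler class of $X^\perp$ relative to $\sigma$. The combing is \emph{torsion} if $e(X)=0$. For torsion combings $X,X'$ of two manifolds with identified boundaries and the same boundary values, $p_1([X],[X'])$ is the relative Pontrjagin number of \cite[Theorem 4]{Ma}. For closed manifolds it equals $p_1([X'])-p_1([X])$, where $p_1([X])$ is the Gompf invariant.

A \emph{surgery} $(B/A)$ replaces any compact 3-dimensional submanifold $A$ of the interior of $M$ by any manifold $B$ with the same boundary. In a combed manifold, $B$ comes with a unit vector field $X_B$ that agrees with $X$ on the boundary. The surgery is \emph{Lagrangian-preserving} if $\fL_A=\fL_B$. It is an \emph{\LP-surgery} if, in addition, $A$ and $B$ are \QHH s.

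A family of $k$ disjoint surgeries gives a \emph{$k$-cube} $(M_I,X^I)_{I\subset\{1,\dots,k\}}$, where $I$ lists the surgeries performed. A $G$-valued invariant $f$ of a class of combed manifolds has \emph{degree at most $n$} if $\sum_I(-1)^{|I|}f(M_I,X^I)=0$ for every $k$-cube of \LP-surgeries with $k>n$ whose vertices are all in the class. It is of \emph{finite type} if this holds for some $n$. The same definitions apply without combings. Only the zero invariant has negative degree.

\begin{theorem}[{\cite[Theorem 10]{Ma}}]\label{magot}
For a $2$-cube of \LP-surgeries whose four combings are torsion,
$$p_1([X^{\{2\}}],[X^{\{1,2\}}])-p_1([X],[X^{\{1\}}])=-2\lk_M(L_1,L_2),$$
where $L_i=e(X_{B_i})-e(X_{|A_i})\in H_1(A_i)\cong H_1(B_i)$ is computed with any unit section of $X^\perp$ over $\partial A_i$.
\end{theorem}

We need a second invariant. For any combing $X$ of a closed manifold $M$, torsion or not, take an almost complex $W$ bounded by $(M,X^\perp)$ and define the \emph{parity}
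$$\eps(X)=\tfrac12\big(\chi(W)+\sign(W)+b_1(M)-b_0(M)\big)\in\Z/2.$$
This quantity is not new: it underlies the canonical mod 2 grading of monopole Floer homology \cite{KM}, just as $p_1$ underlies the rational grading. For rational homology spheres, our main result gives the following.

\begin{theorem}\label{spheres}
Consider the class of combed rational homology 3-spheres.
\begin{enumerate}[(i)]
\item Two combings of the same manifold agree on all finite type invariants, with values in all abelian groups, if and only if they have the same Gompf invariant and the same parity.
\item The $\Q$-valued invariants of degree at most $n$ are exactly the sums $\sum_j f_j(M)\,p_1([X])^j$, where $f_j$ is an invariant of uncombed manifolds of degree at most $n-2j$. The $f_j$ are unique.
\end{enumerate}
\end{theorem}

Moussard \cite{Mo} identified the degree $m$ part of the rational uncombed theory with a space $\mathcal A^{aug}_m$ of augmented Jacobi diagrams. By (ii), the degree $n$ part of the rational combed theory is $\bigoplus_{j\geq0}\mathcal A^{aug}_{n-2j}$.

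\begin{example}
The parity cannot be omitted from (i). Take a parallelized $\mathbb RP^3$, and modify the first vector field along a knot of self-linking number $-1/2$, as in Subsection~\ref{combings}. Doing this in both summands of $\mathbb RP^3\sharp\mathbb RP^3$ changes $(\eps,p_1)$ by $(0,4)$, by formula \eqref{pont} and Lemma~\ref{parity}. One Hopf twist changes it by $(1,-4)$. Together they change $\eps$ and preserve $p_1$.
\end{example}

For the general statement, fix a connected 3-manifold $M_0$ and an oriented trivialization $\rho$ of $TM_0$ along $\partial M_0$. Set $H=H_1(M_0)$, and let $H_\partial\subset H$ be the image of $H_1(\partial M_0)$. An \LP-surgery induces an isomorphism of first rational homology groups. Let $\cM$ be the set of manifolds $M$ obtained from $M_0$ by sequences of \LP-surgeries, each with its identifications $\partial M=\partial M_0$ and $H_1(M)=H$, up to diffeomorphisms that respect these identifications.

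For a nonempty affine subspace $V\subset H$, let $\cC_V$ be the set of pairs $(M,X)$, up to homotopy and such diffeomorphisms, where $M\in\cM$ and $X$ is a combing that induces $\rho$ and satisfies $e(X)\in V$. Thus $V=0$ gives the torsion combings and $V=H$ gives all combings.

Glue to every $M$ a fixed combed union $C$ of handlebodies whose Lagrangian is complementary to $\fL_{M_0}$. Let $\eps(X)$ be the parity of the resulting combing of the closed manifold $M\cup C$. This combing is torsion exactly when $e(X)\in H_\partial$, and then $p(X)$ denotes its Gompf invariant. On torsion combings, $p$ is Magot's invariant: $p(X')-p(X)=p_1([X],[X'])$ by Remark~\ref{agree}. Set
$$(\Pi,\varphi)=\begin{cases}\big(\Z/2\times\Q,\ (\eps,p)\big)&\text{if }V\subset H_\partial,\\ \big(\Z/2,\ \eps\big)&\text{otherwise.}\end{cases}$$
A function on $\cM\times V\times\Pi$ has finite differences along \LP-surgeries and along translations. Give weight 1 to surgeries and to translations of $V$ or $\Z/2$, and weight 2 to translations of $\Q$. The function has \emph{degree at most $n$} if all its iterated differences of total weight greater than $n$ vanish, the surgeries being disjoint.

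\begin{theorem}\label{main}
For all $M_0$, $\rho$, $V$, $G$ and $n$, the formula
$$f(M,X)=F\big(M,e(X),\varphi(X)\big)$$
defines a bijection $F\mapsto f$ from the functions $\cM\times V\times\Pi\to G$ of degree at most $n$ to the invariants $\cC_V\to G$ of degree at most $n$.
\end{theorem}

When $V=0$, the uniqueness of $F$ shows that $f$ is independent of the identification $H_1(M)=H$ if and only if $F$ is. So, for torsion combings, the theorem also holds without this identification.

\begin{corollary}\label{rational}
Choose affine coordinates on $V$. The $\Q$-valued invariants of degree at most $n$ on $\cC_V$ are exactly the sums $\sum_{\alpha,j}f_{\alpha,j}(M)\,e(X)^\alpha p(X)^j$, where $f_{\alpha,j}:\cM\to\Q$ has degree at most $n-|\alpha|-2j$, and where only $j=0$ occurs if $V\not\subset H_\partial$. The coefficients are unique.
\end{corollary}

The next corollary determines how far the torsion hypothesis can be relaxed.

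\begin{corollary}\label{noext}
The invariant $p$ has degree two on all combings such that $e(X)\in H_\partial$. If $H\neq H_\partial$ and $h:\Q\to G$ is any nonzero homomorphism, the invariant $h\circ p$ of torsion combings has no finite type extension to all combings.
\end{corollary}

We now extend Theorem~\ref{magot} to arbitrary surgeries. For isotropic subspaces $\fL,\fL',\fN$ of a symplectic space, let the \emph{Maslov index} $\mu(\fL,\fL',\fN)$ be the signature of the quadratic form $(a,b)\mapsto\langle a,b\rangle$ on $\{(a,b)\in\fL\times\fL' : b-a\in\fN\}$.

\begin{theorem}\label{variation}
Let $(B_1/A_1)$ and $(B_2/A_2)$ be any two disjoint surgeries in a combed 3-manifold $(M,X)$, such that the four combings $X^I$ are torsion. Set $\Sigma=\partial A_1$ and choose a unit section of $X^\perp$ over $\Sigma$. For each $I$ there is a class $x_I\in H_1(\Sigma)$ that is homologous to the Euler class in the piece $A_1$ or $B_1$ of $M_I$, and to minus the Euler class in the complementary piece. For any such classes,
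\begin{multline*}
p_1([X^{\{2\}}],[X^{\{1,2\}}])-p_1([X],[X^{\{1\}}])\\
=\langle x_{\{1,2\}}-x_\emptyset,\ x_{\{1\}}-x_{\{2\}}\rangle+3\mu(\fL_{A_1},\fL_{B_1},\fN)-3\mu(\fL_{A_1},\fL_{B_1},\fN'),
\end{multline*}
where $\fN$ and $\fN'$ are the kernels of the maps from $H_1(\Sigma)$ to $H_1(M\setminus\mathring A_1)$ and to $H_1(M_{\{2\}}\setminus\mathring A_1)$.
\end{theorem}

The first term is twice the symplectic area of the quadrilateral formed by the $x_I$.

\begin{example}
In the Hopf link example of \cite{Ma}, let $m$ and $l$ be the meridian and the longitude of $A_1$. The Maslov indices vanish, and the $x_I$ are $0$, $2l$, $-2m$ and $2l-2m$. We recover the value $\langle 2l-2m,2l+2m\rangle=-8$.
\end{example}

\begin{theorem}\label{sharp}
\begin{enumerate}[(i)]
\item Theorem~\ref{magot} holds for all Lagrangian-preserving surgeries, whether or not the pieces are \QHH s. The third variations of $p_1$ under such surgeries vanish.
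\item Let $(B/A)$ be a surgery that turns some torsion combing into a torsion combing, with $\fL_A\neq\fL_B$. For every $k\geq1$, some closed combed manifold contains $k$ disjoint copies of this surgery such that all $X^I$ are torsion and $\sum_I(-1)^{|I|}p_1([X^I])\neq0$.
\end{enumerate}
\end{theorem}

In (i), both Euler classes in the definition of $L_i$ come from $H_1(\partial A_i)/\fL_{A_i}$, and their difference is taken there.

Section 1 collects facts on handlebodies, combings and signatures. Section 2 proves Theorems~\ref{variation} and~\ref{sharp}. Section 3 contains the main step towards Theorem~\ref{main}: a local change of combing that preserves the Euler class, $\eps$ and $p_1$ is invisible to finite type invariants. Section 4 completes the proof.

\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}

\section{Background on ...}

\subsection{Rational homology handlebodies}\label{handlebodies}

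A connected 3-manifold with nonempty boundary is a \QHH\ if and only if its $H_2$ vanishes. The group $Sp(2g,\Z)$ acts transitively on rational Lagrangians, so every Lagrangian of a closed connected surface is that of a genuine handlebody. Given a cube of uncombed \LP-surgeries, choose such a handlebody $\HH_i$ for each $A_i$ and expand $B_i-A_i=(B_i-\HH_i)-(A_i-\HH_i)$. This shows that \emph{the degree of an uncombed invariant can be tested on cubes whose removed pieces are genuine handlebodies.}

Every Lagrangian is complementary to one of the coordinate Lagrangians of a given symplectic basis. Hence the union $C$ of handlebodies in the introduction exists, and $H_1(M\cup C)=H/H_\partial$.

\begin{lemma}\label{seifert}
Let $K$ be a knot of finite order $m$ in $H_1(M;\Z)$. Its exterior contains a connected surface $R$ whose boundary consists of coherently oriented parallel curves of $\partial N(K)$, with total class $m[K]$ in $N(K)$. For any such $R$, a regular neighborhood $U(K,R)$ of $N(K)\cup R$ is a \QHH, and $K$ generates the torsion of $H_1(U(K,R);\Z)$.
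\end{lemma}

\begin{proof}
Represent a null-homology of $mK$ by an embedded surface in the exterior. Cap off inessential boundary curves and opposite pairs, and discard closed components. By minimality of $m$, a single component remains. The Mayer--Vietoris sequence gives $H_2(U(K,R);\Z)=0$ and $H_1(U(K,R);\Z)\cong\Z^r\oplus(\Z/m)[K]$.
\end{proof}

Let $y$ be a framed knot and $d\geq1$. Take a zero-framed knot $x$ that lies in a ball of $N(y)$ and winds $d$ times around $y$. We call Dehn surgery on $x\cup y$ the \emph{$d$-torus surgery along $y$}. It imposes the relations $dm_y=0$ and $l=-dm_x$, where $m_x,m_y$ are the meridians and $l$ is the longitude of $\partial N(y)$. So it is an \LP-surgery on $N(y)$, after which the parallel of $y$ is divisible by $d$ in integral homology. The new piece is a $d$-torus in the sense of \cite{Mo}, and its use to divide homology classes comes from that paper.

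\subsection{Combings}\label{combings}

Let $K$ be a framed knot in $(M,X)$, with parallel $K_\parallel$, and let $\tau$ be a parallelization of $N(K)=D^2\times S^1$ with first vector $X$. The combing $X\cdot K$ equals $X$ outside $N(K)$. Inside, it is given in the frame $\tau$ by a degree one map $(D^2,\partial D^2)\to(S^2,e_1)$. Passing from $X$ to $X\cdot K$ is an \LP-surgery, and $e(X\cdot K)=e(X)+2[K]$.

We use the following facts from the Pontrjagin construction, for connected $M$. See \cite[Section 2]{Le}, whose arguments apply relative to any boundary. A change of $\tau$ can be compensated by a change of framing. Every combing with the boundary values of $X$ is homotopic to some $X\cdot K$, and $[K]\in H_1(M;\Z)$ is the difference of the two spin$^c$-structures. If this class is zero, $K$ may be taken to be a $j$-framed unknot in a parallelized ball. We then speak of $j$ \emph{Hopf twists}.

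For torsion combings of a closed manifold, Lescop proved that $p_1([Y])-p_1([X])=4\lk(L_{X=Y},L_{X=-Y})$, where $L_{X=\pm Y}$ is the oriented link on which $X=\pm Y$ \cite[Theorem 1.2]{Le}. Extend the second vector of $\tau$ to a generic section of $X^\perp$, with zero set $\gamma$. Let $Y$ be $X\cdot K$ pushed slightly along this section. Then $L_{X=-Y}=-K$ and $L_{X=Y}=K_\parallel+\gamma$, so that
\begin{equation}\label{pont}
p_1([X\cdot K])-p_1([X])=-4\lk(K,K_\parallel+\gamma).
\end{equation}

Up to homotopy of $\tau$, the pair $(N(K),\tau)$ is the neighborhood of a $j$-framed unknot in the standard $\mathbb R^3$, where $j$ is determined modulo 2. Set $q(K)=j\in\Z/2$. Suppose that $TB$ is trivialized along $\partial B$. The values of $q$ on simple curves of $\partial B$, framed by the surface, define the quadratic form $q:H_1(\partial B;\Z)\to\Z/2$ of the induced spin structure \cite{Jo}. It satisfies $q(x+y)=q(x)+q(y)+\langle x,y\rangle$, and the relative class $w_2$ takes the value $q(\partial R)$ on a proper surface $R\subset B$.

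We call a combed \LP-surgery \emph{balanced} if $e(X_B)=e(X_{|A})$ in $H_1(A)\cong H_1(B)$. This does not depend on the section chosen over $\partial A$ \cite[Lemmas 4.3 and 4.4]{Ma}. A balanced surgery preserves the Euler class of the ambient manifold.

\begin{lemma}\label{lift}
\begin{enumerate}[(i)]
\item Every oriented trivialization of $TB$ along $\partial B$ is induced by a combing of $B$.
\item It is induced by a torsion combing if and only if $q$ vanishes on the kernel of $H_1(\partial B;\Z)\to H_1(B;\Z)$.
\item In a combed manifold, every uncombed \LP-surgery on a genuine handlebody lifts to a balanced surgery.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a parallelization of $B$, the first vector has degree zero on each boundary component, because its orthogonal bundle is trivial. Hence it extends.

(ii) Let $Y$ be any extension. Since $e(Y\cdot K)=e(Y)+2[K]$, a torsion extension exists if and only if $e(Y)$ pairs evenly with $H_2(B,\partial B;\Z)$. Now $\langle e(Y),R\rangle\equiv q(\partial R)$ modulo 2.

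(iii) On the handlebody $A$, complete $X$ to a parallelization. By (ii), $q$ vanishes on the integral kernel of $A$. This kernel is $\fL_A\cap H_1(\partial A;\Z)$, so it contains the integral kernel of $B$. Apply (ii) to $B$.
\end{proof}

\subsection{Signatures}

Let $(B/A)$ be any surgery in $M$. Set $E=M\setminus\mathring A$ and $\fN=\ker(H_1(\partial A)\to H_1(E))$. A cobordism $W_A$ from $A$ to $B$ relative to the boundary gives a cobordism $W=W_A\cup([0,1]\times E)$ from $M$ to $M(B/A)$.

\begin{lemma}\label{wall}
$\sign(W)=\sign(W_A)+\mu(\fL_A,\fL_B,\fN)$.
\end{lemma}

\begin{proof}
View $W$ as $W_A$ glued to $[0,1]\times M$ along $\{1\}\times A$. Wall's non-additivity theorem \cite{Wa} gives the formula with $\fN$ replaced by the Lagrangian $\tilde\fN$ of $E\cup_{\partial M}(-M)$. The sign is fixed by the trace of $(+1)$-surgery on the unknot: its signature is $1=\mu(\Q m,\Q(m+l),\Q l)$, where $m$ and $l$ are the meridian and the longitude.

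An element of $\tilde\fN$ is homologous in $E$ to a cycle of $\partial M$ that bounds in $M$, so it vanishes in $H_1(M)$. Hence $\fN\subset\tilde\fN\subset\fN+\fL_A$, that is, $\tilde\fN=\fN+(\tilde\fN\cap\fL_A)$. If $a'\in\tilde\fN\cap\fL_A$, $a\in\fL_A$ and $b-a\in\tilde\fN$, then $\langle a',b\rangle=0$. So replacing $\fN$ by $\tilde\fN$ only adds vectors of the radical, and does not change the signature.
\end{proof}

The proof of (ii) below follows Massuyeau's argument for the Rochlin invariant \cite{Mas}.

\begin{lemma}\label{parity}
\begin{enumerate}[(i)]
\item The parity is well defined.
\item Its variation under an \LP-surgery depends only on $(A,X_{|A},B,X_B)$. In particular, $\eps$ has degree at most one.
\item $\eps(X\cdot K)-\eps(X)=q(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every plane field on a closed 3-manifold bounds an almost complex manifold \cite[Section 4]{Go}. Duality and the exact sequence of $(W,M)$ show that $\chi(W)+\sign(W)\equiv b_0(M)+b_1(M)$ modulo 2. Close up two choices of $W$ by the same almost complex manifold. Both $\chi$ and $\sign$ are additive under this gluing, and $\chi+\sign$ is divisible by 4 for closed almost complex 4-manifolds.

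(ii) The vector fields $X_{|A}$ and $X_B$ define complex structures on $\mathbb R\oplus TA$ and $\mathbb R\oplus TB$, hence a plane field on $-A\cup([0,1]\times\partial A)\cup B$. Let $W_A$ be an almost complex manifold that it bounds. Gluing $W_A$ along $A$ to a filling of $M$ gives a filling of $M(B/A)$. The Maslov index vanishes since $\fL_A=\fL_B$. So $\chi+\sign$ increases by $\chi(W_A)-\chi(A)+\sign(W_A)$, and the Betti numbers of the boundary do not change.

(iii) By (ii), we may compute with $j$ Hopf twists in $S^3$, where $j\equiv q(K)$. They change $p_1$ by $-4j$. For a filling of $S^3$ we have $c_1^2\equiv\sign$ modulo 8, so $p_1\equiv-2-4\eps$ modulo 8.
\end{proof}

\section{Variation of Pontrjagin numbers under arbitrary surgeries}

\subsection{From combings to pseudo-parallelizations}

We recall what is needed from \cite{Ma}. A pseudo-parallelization $\bar\tau$, a notion due to Lescop, consists of a link $\gamma$ with a product neighborhood $N(\gamma)$, a parallelization $\tau_e$ outside $N(\gamma)$, and two parallelizations $\tau_d,\tau_g$ inside. On $\partial N(\gamma)$, the frames $\tau_d$ and $\tau_g$ differ from $\tau_e$ by rotations about $e_1$ that make opposite full turns along a meridian. All transition maps are constant in the direction of $\gamma$. The first vectors form two combings $E^d$ and $E^g$, with Euler classes $[\gamma]$ and $-[\gamma]$ \cite[Lemma 2.3]{Ma}.

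A pseudo-parallelization trivializes $TM\otimes\mathbb C$. For any cobordism $W$, the number $p_1(\bar\tau,\bar\tau')$ is the relative Pontrjagin number of $W$ minus $3\sign(W)$. Magot's definition \cite[Lemma 3 and Theorem 4]{Ma} is
$$p_1([X],[X'])=-p_1(\bar\tau,[X])+p_1(\bar\tau,\bar\tau')+p_1(\bar\tau',[X']),$$
where, for $X$ in general position,
$$p_1(\bar\tau,[X])=\lk\big(L_{E^d=X}+L_{E^g=X},\,L_{E^d=-X}+L_{E^g=-X}\big)-w.$$
Here $w$ is the linking number in $S^2$ of $e_1-(-e_1)$ with the image of $L_{E^d=-E^g}$ under $\tau_d^{-1}X$.

\begin{lemma}\label{pseudo}
Every combing is of the form $E^d$ for a pseudo-parallelization $\bar\tau$ with the same boundary values. If it is torsion, then $p_1(\bar\tau,[E^d])=-\lk(\gamma,\gamma_\parallel)$, where $\gamma_\parallel$ is the parallel given by the product structure.
\end{lemma}

\begin{proof}
Given $(X,\sigma)$, extend $\sigma$ to a generic section of $X^\perp$ with zero set $\gamma$. Use this section as the second vector of $\tau_e$. Complete $X$ to a frame $\tau_d$ near $\gamma$. In this frame, the section identifies $N(\gamma)$ with $\gamma\times D^2$, and a homotopy gives the transition map its required form.

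For the formula, let $X$ be a small perturbation of $E^d$. Outside $N(\gamma)$, push $E^d$ towards the second vector of $\tau_e$, keeping it fixed on $\partial M$. Inside, take $\tau_d^{-1}X$ generic among the maps that are constant in the direction of $\gamma$. All the links above are then unions of parallels of components of $\gamma$. The map $\tau_d^{-1}X$ is constant on each parallel, so $w=0$.

To find the multiplicities, apply the formula $2[L_{Y=\pm X}]=e(Y)\pm e(X)$ of \cite[Proposition 1.10]{Ma} in a solid torus around each component of $N(\gamma)$. The links $L_{E^d=X}$, $L_{E^g=X}$, $L_{E^d=-X}$ and $L_{E^g=-X}$ have multiplicities $1$, $0$, $0$ and $-1$.
\end{proof}

\subsection{The variation formula}

Write $M=A\cup_\Sigma E$ with $\Sigma=\partial A$. Take a collar $[-3,3]\times\Sigma$ whose negative half lies in $A$. For $x\in H_1(\Sigma)$, let $x[t]$ be a cycle that represents $x$ in $\{t\}\times\Sigma$. Intersecting with $[t-1,t+1]\times x$ gives
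\begin{equation}\label{levels}
\lk\big(z[t],\,x[t+1]-x[t-1]\big)=\langle x,z\rangle .
\end{equation}
Let $\gamma_A\subset A$ and $\gamma_E\subset E$ be framed links away from the collar, with parallels $\gamma_A'$ and $\gamma_E'$. Set
$$\ell_A(x)=\lk_A\big(\gamma_A-x[-2],\gamma_A'-x[-1]\big),\qquad \ell_E(x)=\lk_E\big(\gamma_E+x[2],\gamma_E'+x[1]\big).$$
The first number is defined when $x$ is homologous to $\gamma_A$ in $A$, and the second when $x$ is homologous to $-\gamma_E$ in $E$.

\begin{lemma}\label{linking}
Whenever the terms are defined,
$$\ell_A(y)-\ell_A(x)=\langle x,y\rangle,\qquad \ell_E(y)-\ell_E(x)=-\langle x,y\rangle,$$
$$\lk_M(\gamma_A+\gamma_E,\gamma_A'+\gamma_E')=\ell_A(x)+\ell_E(x).$$
\end{lemma}

\begin{proof}
Put $z=y-x\in\fL_A$. The cycle $\gamma_A-y[-2]$ bounds a chain that misses $z[-1]$, and $\gamma_A'-x[-3]$ bounds a chain that misses $z[-2]$. Therefore
$$\ell_A(y)-\ell_A(x)=-\lk\big(z[-2],\gamma_A'-x[-1]\big)=\lk\big(z[-2],x[-1]-x[-3]\big)=\langle x,y\rangle.$$
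The same computation applies to $E$, which induces the opposite orientation on $\Sigma$.

For the last formula, add $x[2]-x[-2]$ to the first cycle, and then $x[1]-x[-1]$ to the second. Each added cycle bounds away from the other argument, so the linking number is unchanged. The parts in $A$ and in $E$ now bound separately.
\end{proof}

Let $(B/A)$ turn a torsion combing $X$ into a torsion combing $X'$. The Euler class of $X^\perp$ vanishes on each component of $\Sigma$, so $X^\perp$ has a unit section over $\Sigma$. Using this section, apply Lemma~\ref{pseudo} to $A$, $B$ and $E$. We get pseudo-parallelizations $\bar\tau_A,\bar\tau_B,\bar\tau_E$ whose framed links represent the Euler classes of the pieces.

Since $X$ is torsion, the Mayer--Vietoris sequence gives $x\in H_1(\Sigma)$ at which $\ell_A$ and $\ell_E$ are both defined. Likewise, there is $x'$ at which $\ell_B$ and $\ell_E$ are both defined.

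\begin{proposition}\label{first}
With this notation,
$$p_1([X],[X'])=p_1(\bar\tau_A,\bar\tau_B)-3\mu(\fL_A,\fL_B,\fN)+\ell_A(x)-\ell_B(x')+\langle x,x'\rangle .$$
\end{proposition}

\begin{proof}
The complex trivialization extends over $[0,1]\times E$. By Lemma~\ref{wall},
$$p_1(\bar\tau_A\cup\bar\tau_E,\bar\tau_B\cup\bar\tau_E)=p_1(\bar\tau_A,\bar\tau_B)-3\mu(\fL_A,\fL_B,\fN).$$
By Lemmas~\ref{pseudo} and~\ref{linking}, the other two terms of Magot's definition add up to $\ell_A(x)+\ell_E(x)-\ell_B(x')-\ell_E(x')$. Finally, $\ell_E(x)-\ell_E(x')=\langle x,x'\rangle$.
\end{proof}

\begin{remark}\label{agree}
Suppose that $X_{|A}$ and $X_B$ are torsion and that $\fL_A=\fL_B$. Then $x,x'\in\fL_A$, $\ell_A(x)=\ell_A(0)$ and $\ell_B(x')=\ell_B(0)$. The formula becomes $p_1([X],[X'])=p_1([X_{|A}],[X_B])$. With $E=C$, this identifies $p$ with Magot's invariant on torsion combings.
\end{remark}

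\begin{proof}[Proof of Theorem~\ref{variation}]
The existence of the $x_I$ was seen above. Abbreviate them to $x_\emptyset,x_1,x_2,x_{12}$. Apply Proposition~\ref{first} to the first surgery in $M_{\{2\}}$ and in $M$, with the same $\bar\tau_{A_1}$ and $\bar\tau_{B_1}$, and subtract. The Maslov terms are as stated. By Lemma~\ref{linking}, the remaining terms give
$$\langle x_\emptyset,x_2\rangle-\langle x_1,x_{12}\rangle+\langle x_2,x_{12}\rangle-\langle x_\emptyset,x_1\rangle=\langle x_{12}-x_\emptyset,x_1-x_2\rangle.\qedhere$$
\end{proof}

\begin{definition}
The \emph{defect} of a balanced surgery is the variation of $(\eps,p_1)\in\Z/2\times\Q$ that it produces in any closed manifold with a torsion combing that contains $(A,X_{|A})$.
\end{definition}

Such a manifold is obtained by gluing a handlebody with complementary Lagrangian to $A$. The defect does not depend on the manifold. For $\eps$, this is Lemma~\ref{parity}. For $p_1$, apply Theorem~\ref{variation} with a second surgery that replaces the whole exterior: the Maslov indices vanish, and we may take $x_1=x_\emptyset$ and $x_{12}=x_2$. It follows that defects add under composition, and do not change when a surgery is regarded as supported in a larger \QHH.

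\subsection{The role of the Lagrangian condition}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(i) Let $E^\circ$ be the exterior of $A_1\cup A_2$. For $I=\emptyset,\{1\},\{2\}$, choose $x_I\in H_1(\partial A_1)$ and $x_I'\in H_1(\partial A_2)$ that represent the Euler classes of the two inner pieces of $M_I$, and such that $-x_I-x_I'$ represents that of $E^\circ$. Since the Lagrangians are preserved, $x_{12}=x_1+x_2-x_\emptyset$ and $x_{12}'=x_1'+x_2'-x_\emptyset'$ have the same properties for $I=\{1,2\}$.

Put $u=x_1-x_\emptyset$ and $w=x_2-x_\emptyset$. By Theorem~\ref{variation}, the second variation is $\langle u+w,u-w\rangle=-2\langle u,w\rangle$. The class $u$ represents $L_1$. The class $w$ lies in $\fL_{A_1}$, and $-w$ is homologous in $E^\circ$ to $x_2'-x_\emptyset'$, which represents $L_2$. By \eqref{levels},
$$\lk(L_1,L_2)=-\lk\big(u[0],w[1]-w[-1]\big)=\langle u,w\rangle.$$
A third Lagrangian-preserving surgery does not change this linking number, because a chain bounded by $L_1$ meets $\partial A_3$ in a cycle that also bounds in $B_3$.

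(ii) Choose a Lagrangian complementary to both $\fL_A$ and $\fL_B$, and diagonalize the symmetric form whose graph is $\fL_B$. This gives a symplectic basis $(a_i,b_i)$ of $H_1(\partial A)$ such that the $a_i$ span $\fL_A$ and the $a_i+c_ib_i$ span $\fL_B$, with $c_1\neq0$.

Let $\Sigma$ consist of $k$ copies of $\partial A$, with bases $(a_i^r,b_i^r)$, and put $z=\sum_ra_1^r$. The classes $c_1b_1^r-z$ and $b_i^r$, for $i\geq2$, span a Lagrangian $\fN$. Join the components of $\Sigma\times[0,1]$ by 1-handles and glue a suitable handlebody. We get a connected $E$ with boundary $-\Sigma$ and $H_1(E)=H_1(\Sigma)/\fN$. Comb it by Lemma~\ref{lift}(i).

Let $M_I$ be the union of $E$ with copies of $B$ for $r\in I$ and of $A$ for $r\notin I$. The Lagrangian $\fL_I$ of these copies contains
$$y_I=\frac1{1+|I|}\Big(z+c_1\sum_{r\in I}b_1^r\Big),$$
and $y_I\equiv z$ modulo $\fN$. Hence $\fL_I+\fN$ contains $z$, then all the $b_i^r$, and then all the $a_i^r$. So $H_1(\Sigma)$ vanishes in $H_1(M_I)$. The Euler classes of all pieces come from $H_1(\Sigma)$, so every $X^I$ is torsion, whatever the combing of $E$.

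Let $K\subset E$ be a framed knot of class $hz$ with $h\neq0$. Apply Lemma~\ref{linking} with $\gamma_E=K$, with empty links in the copies, and with $x=-hy_I$. It gives
$$\lk_{M_I}(K,K_\parallel)=\lk_{M_\emptyset}(K,K_\parallel)-h^2c_1\frac{|I|}{1+|I|}.$$
The alternating sum of these numbers is $h^2c_1/(k+1)\neq0$. By Theorem~\ref{magot}, the second variation of $p_1([X^I])$ under modifications along $K$ and $K_\parallel$ is $-8\lk_{M_I}(K,K_\parallel)$. So at least one of the four resulting combings of $E$ gives $\sum_I(-1)^{|I|}p_1([X^I])\neq0$.
\end{proof}

\section{From finite type invariants to defects}

\subsection{A density property of uncombed handlebodies}

For a \QHH\ $A$, let $\cH(A)$ be the set of \QHH s with the same boundary and the same Lagrangian. A linear form $\lambda:H_1(A)\to\Q$ induces a linear form on $H_1(B)$ for each $B\in\cH(A)$, and on both pieces of any \LP-surgery in $B$. We call a \QHH\ \emph{$\lambda$-integral} if $\lambda$ takes integer values on its first integral homology. A surgery is $\lambda$-integral if both pieces are.

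\begin{lemma}\label{degreeone}
Let $g:\cH(A)\to G$ have degree at most one. If $\lambda$-integral \LP-surgeries do not change $g$, then $g$ is constant.
\end{lemma}

\begin{proof}
\emph{Borromean surgeries.} These are the \LP-surgeries along Y-graphs \cite{GGP}. For $B\in\cH(A)$, let $P_B$ be the first integral homology of the frame bundle of $B$. It is an extension of $H_1(B;\Z)$ by a group $\{0,s\}$. Its elements are represented by framed knots, and $s$ by a small $1$-framed unknot. Two disjoint framed knots have the same class when they cobound a surface relative to which their framings have the same parity \cite[\S2.2]{MM}.

The variation of $g$ along a Y-graph is a function $\psi_B(z_1,z_2,z_3)$ of the classes of its leaves in $P_B$. This function is trilinear and antisymmetric, and $\psi_B(z,z,z')=\psi_B(s,z,z')$. Indeed, \cite[Theorem 2.11]{MM} proves these relations up to $Y_2$-equivalence in the product of an interval with a surface having one boundary component. Degree one invariants are unchanged by $Y_2$-moves, and their variations add under stacking. If leaves are changed one at a time, each relation in $B$ involves only graphs and disjoint surfaces with boundary. It therefore takes place in a handlebody of even genus, which is such a product.

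By hypothesis, $\psi_B$ vanishes when $\lambda$ is integral on the three leaves. Since $g$ has degree at most one, a $d$-torus surgery along a parallel of a leaf does not change the variation along the Y-graph. So we may assume that any given leaf has class $dz$ or $dz+s$.

Doing this with $d=2$ for two leaves shows that $\psi_B(s,z_2,z_3)$ is a multiple of a value at $(s,s,s)$, hence zero. Thus every $\psi_B$ is an alternating form on $H_1(B;\Z)$. The image of $\lambda$ on this group is cyclic, so it remains to treat the case $\lambda(z_2)=\lambda(z_3)=0$. Choose $d$ with $d\lambda(z_1)\in\Z$ and arrange that $z_3=dz$. The variation is then a value at $(dz_1,z_2,z)$, which is zero. So Borromean surgeries do not change $g$.

\emph{General surgeries.} Let $\HH\in\cH(A)$ be a genuine handlebody, standardly embedded in $S^3$. Write $\HH_J$ for the result of Dehn surgery on a framed link $J\subset\HH$. Every element of $\cH(A)$ has this form.

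We claim that $g(\HH_J)$ depends only on the linking matrix of $J$ and on the classes of its components in $H_1(\HH;\Z)$. Join each component to $\partial\HH$ by a tunnel. The exterior is an integral homology handlebody whose Lagrangian is determined by these data. Two integral homology handlebodies with the same Lagrangian are related by Borromean surgeries \cite[Lemma 4.11]{AL}. This proves the claim.

Let $\HH_J\in\cH(A)$, and denote the linking pairing on $\Z^J$ by a dot. The surgery $(\HH_J/\HH)$ turns $S^3$ into a rational homology sphere $S^3_J$, so this pairing is nondegenerate. Define $v_i\in\Q^J$ by requiring that $v_i\cdot j$ be the $i$th coordinate of the component $j$ in $H_1(\HH;\Z)$. The surgery changes the linking numbers of the meridians of $\HH$ by $-v_i\cdot v_k$. Since it is Lagrangian-preserving, $v_i\cdot v_k=0$. Choose $d$ such that all $dv_i$ are integral.

Take curves $y_i$ in a collar of $\partial\HH$, parallel to the boundaries of the meridian disks of $S^3\setminus\HH$, so that they represent the basis of $H_1(\HH;\Z)$. Let $J'=\bigcup_i(x_i\cup y_i)$ describe the $d$-torus surgeries along the zero-framed $y_i$. Then $x_i\cdot y_i=d$, and all other products that involve $J'$ vanish. Perform handle slides that realize
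$$x_i\mapsto x_i+dv_i,\qquad\text{and then}\qquad j\mapsto j-\sum_i(v_i\cdot j)\,y_i\quad(j\in J).$$
These slides preserve the linking matrix of $J\cup J'$, and make all components other than the $y_i$ null-homologous in $\HH$. By the claim, $g(\HH_{J\cup J'})=g(\HH_{J'}\sharp S^3_J)$. Connected sum with $S^3_J$ is $\lambda$-integral, so this equals $g(\HH_{J'})$. Since $g$ has degree at most one,
$$g(\HH_J)-g(\HH)=g(\HH_{J\cup J'})-g(\HH_{J'})=0.\qedhere$$
\end{proof}

\begin{proposition}\label{density}
Let $k\in\fL_A\cap H_1(\partial A;\Z)$, and let $\delta:\cH(A)\to G$ be of finite type. If $\delta(B)=0$ whenever $k$ vanishes in $H_1(B;\Z)$, then $\delta=0$.
\end{proposition}

\begin{proof}
Take $\lambda=\langle k,\cdot\rangle$ on $H_1(\partial A)/\fL_A=H_1(A)$. If $B$ is $\lambda$-integral, then $\lambda$ is dual to a proper surface with boundary class $\pm k$, so $\delta(B)=0$.

Suppose that $\delta\neq0$, and let $r\geq0$ be its exact degree. Choose an $r$-cube $(B_i/A_i)$ in some $B$ along which $\delta$ has nonzero variation. Regard the variation along the last $r-1$ surgeries as a function of the piece inserted in place of $A_1$. This function on $\cH(A_1)$ has degree at most one and is not constant. By Lemma~\ref{degreeone}, some $\lambda$-integral surgery changes it. Repeating this for each index, we may assume that all $r$ surgeries are $\lambda$-integral.

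Remove from $B$ a collar of $\partial B$, neighborhoods of the $A_i$, and one tube from each $A_i$ to the collar. The removed set is connected and carries $H_1(B)$. By duality, what remains is a \QHH. Replace it by a genuine handlebody with the same Lagrangian. This does not change the variation, since $\delta$ has degree $r$.

At each vertex of the new cube, the first integral homology is generated by $\partial B$ and by the pieces $A_i$ or $B_i$. So every vertex is $\lambda$-integral and $\delta$ vanishes on it. This is a contradiction.
\end{proof}

\subsection{Changes of combing with zero defect}

A \emph{combed ball} $\beta=(N,Y)$ is a rational homology ball with a combing that is standard near the boundary. It acts on $\cC_V$ by connected sum: replace a flow box of $X$ by $\beta$. This is well defined since the space of flow boxes is connected. The induced operators $f\mapsto\beta f$ on invariants commute. The box can be chosen away from any given surgeries, so $\beta-1$ lowers the degree. Hence \emph{$\beta$ acts invertibly on the invariants of degree at most $n$.}

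\begin{proposition}\label{key}
Let $f:\cC_V\to G$ be of finite type and let $(M,X)\in\cC_V$. Suppose that $X'$ is obtained from $X$ by a balanced change of combing in a \QHH\ $U\subset M$, with zero defect. Then $f(M,X')=f(M,X)$.
\end{proposition}

\begin{proof}
We argue by induction on the degree $n$, for all $(M_0,\rho,V)$ at once, starting from $n=-1$. Write $X'=X\cdot K$, where $K$ has finite order $m$ in $H_1(U;\Z)$. In Steps 1 to 3, we assume that $\lk_U(K,K_\parallel)$ is an integer.

\emph{Step 1: a normal form.} Take $U_1=U(K,R)\subset U$ as in Lemma~\ref{seifert}. Since the defect is zero, \eqref{pont} shows that $\lk(K,\gamma)$ is an integer. So the Euler number of $X^\perp$ on $R$, relative to the section over $N(K)$, is a multiple of $m$. Twisting that section along $K$ makes it zero. Thus $X$ is the first vector of a parallelization $\tau$ of $U_1$.

Frame $K$ so that $X'=X\cdot K$ with respect to $\tau$. Now \eqref{pont} gives $\lk(K,K_\parallel)=0$, so $\partial R$ consists of $m$ copies of $K_\parallel$. Lemma~\ref{parity}(iii) gives $q(K)=0$.

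We may therefore place $K$ in a collar of $\partial U_1$, parallel to a curve $k\subset\partial U_1$ and framed by the surface. Let $A$ be $U_1$ minus this collar. By Lemma~\ref{seifert}, the lattice $\fL_A\cap H_1(\partial A;\Z)$ is generated by $k$ and the integral kernel of $A$. The form $q$ vanishes on both, and is additive on this lattice. By Lemma~\ref{lift}(ii), every $B\in\cH(A)$ has a torsion combing $Y$ that induces $\tau$ on the boundary.

Replace $(A,X)$ by $(B,Y)$, and still write $Y$ for the resulting combing of $M(B/A)$. This surgery is balanced. Set
$$\delta(B,Y)=f\big(M(B/A),Y\cdot K\big)-f\big(M(B/A),Y\big).$$
The surgery $(B/A)$ has the same defect before and after the modification along $K$. So the change from $Y$ to $Y\cdot K$ in $U_1(B/A)$ also has zero defect.

\emph{Step 2: $\delta(B,Y)$ does not depend on $Y$.} Any other choice is $Y\cdot c$, where the knot $c$ is rationally null-homologous in $B$. In particular, $\lk(K,c)=0$. Let $U'$ be $U_1(B/A)$ minus $N(c)$ and a tunnel from $N(c)$ to the boundary that avoids $K$. Then $U'$ is a \QHH\ in which $K$ is rationally null-homologous. So the modification along $K$ is balanced in $U'$, and it has zero defect.

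Consider the variation of $f$ under the modification along $c$, as a function of the combed \QHH\ that replaces $U'$ in a balanced way. It has degree at most $n-1$. Apply the induction hypothesis with $M_0=U'$ and $V$ a point. This variation is then the same for $Y$ and for $Y\cdot K$, which means that $\delta(B,Y\cdot c)=\delta(B,Y)$.

\emph{Step 3: $\delta=0$.} By Step 2, $\delta$ is a function on $\cH(A)$. It is of finite type, because cubes of surgeries on genuine handlebodies lift to cubes of torsion combings by Lemma~\ref{lift}(iii). If $k$ vanishes in $H_1(B;\Z)$, then $Y\cdot K$ is obtained from $Y$ by $j$ Hopf twists in $U_1(B/A)$. The defect is $(j,-4j)$, so $j=0$ and $\delta(B)=0$. Proposition~\ref{density} gives $\delta=0$. Taking $B=A$, we get $f(M,X')=f(M,X)$.

\emph{Step 4: the general case.} Choose positive integers $j,d$ with $\lk_U(K,K_\parallel)+8j/d\in\Z$. Let $N$ be obtained from a ball by surgery on a link with matrix $\left(\begin{smallmatrix}0&d\\d&0\end{smallmatrix}\right)$. The two meridians $u,v$ have self-linking number zero, and $\lk(u,v)=-1/d$. Let $Y$ be the first vector of a parallelization of $N$ that is standard on the boundary.

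Let $Y_u$ and $Y_v$ be the modifications of $Y$ along 2 parallel copies of $u$ and along $2j$ parallel copies of $v$. Both have zero defect, by \eqref{pont} and Lemma~\ref{parity}(iii). Consider the combings
$$X\sharp Y,\qquad X\sharp Y_u,\qquad X'\sharp Y_v,\qquad X'\sharp Y.$$
Consecutive ones differ in $U\sharp N$ by changes with zero defect, along knots of classes $2u$, $K+2jv-2u$ and $-2jv$. All three classes have integral self-linking number. By Steps 1 to 3, $(\beta f)(M,X)=(\beta f)(M,X')$ for $\beta=(N,Y)$ and every $f$ of degree at most $n$. Apply this to $\beta^{-1}f$.
\end{proof}

\section{Classification of finite type invariants}

\subsection{Lemmas for the proof of Theorem~\ref{main}}

We regard $\Q$ as a subgroup of $\Z/2\times\Q$.

\begin{lemma}\label{translations}
The group $\Z/2\times\Q$ acts on the finite type invariants $\cC_V\to G$ by degree-preserving operators $T_a$ that commute with connected sums and have the following properties.
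\begin{enumerate}[(i)]
\item $T_a-1$ lowers the degree by at least one, and by at least two if $a\in\Q$.
\item If $X'$ is obtained from $X$ by a balanced change of combing with defect $a$, then $f(M,X')=(T_af)(M,X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider pairs $\beta=(N,Y)$, $\beta'=(N,Y')$ of combings of the same rational homology ball. Their defects form a subgroup of $\Z/2\times\Q$, by connected sum and exchange. It contains the defect $(1,-4)$ of a Hopf twist.

Given $t\in\Q$, choose disjoint framed knots $u,v$ in a combed punctured lens space $\beta$, with $\lk(u,v)=-t/8$. Let $\beta_u,\beta_v,\beta_{uv}$ be the modifications along $u$, along $v$ and along both. By Theorem~\ref{magot} and Lemma~\ref{parity}, their defects have the form $a_u$, $a_v$ and $a_u+a_v+t$. So the subgroup contains $t$, and it is all of $\Z/2\times\Q$.

For a pair with defect $a$, put $T_a=\beta'\beta^{-1}$. If $(\beta_1,\beta_1')$ has the same defect, Proposition~\ref{key} gives $\beta'\beta_1=\beta\beta_1'$ on finite type invariants. So $T_a$ is well defined, and $T_aT_{a'}=T_{a+a'}$. In the situation of (ii), the same proposition gives $(\beta f)(M,X')=(\beta'f)(M,X)$. Replacing $f$ by $\beta^{-1}f$ proves (ii).

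The operator $T_a-1=(\beta'-\beta)\beta^{-1}$ lowers the degree. The operator $\beta-\beta_u-\beta_v+\beta_{uv}$ is a variation along two disjoint surgeries, so it lowers the degree by two. Hence so does
$$T_{a_u+a_v}(T_t-1)=\beta^{-1}(\beta-\beta_u-\beta_v+\beta_{uv})-(T_{a_u}-1)(T_{a_v}-1).\qedhere$$
\end{proof}

\begin{lemma}\label{collapse}
If $V\not\subset H_\partial$, then $T_t=1$ for all $t\in\Q$.
\end{lemma}

\begin{proof}
First suppose that $e(X)\notin H_\partial$. There is a closed connected surface $R_0\subset M$ with $c=\langle e(X),R_0\rangle\neq0$. Let $\beta$ be a combed punctured lens space whose first integral homology has order $m$. Take a generating knot $K$ and a surface $R$ in it as in Lemma~\ref{seifert}. In the connected sum, let $R'$ be $R$ tubed to $R_0$.

The modification along $K$ is balanced both in $U(K,R)$ and in $U(K,R')$. By \eqref{pont} and Lemma~\ref{parity}, its two defects differ by $\pm4c/m$. Lemma~\ref{translations}(ii) applies to both, for every invariant. Since $\beta$ and the $T_a$ are invertible, $(T_{4c/m}f)(M,X)=f(M,X)$ for every $f$. The $t$ with this property form a group, and $m$ is arbitrary. So $(T_t-1)f$ vanishes at $(M,X)$ for every $t\in\Q$.

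If $e(X)\in H_\partial$, choose a knot whose class is parallel to $V$ and not in $H_\partial$. Modify $X$ along $n+1$ parallel copies of it, where $n$ is the degree of $f$. The invariant $(T_t-1)f$ vanishes at all the other vertices of this cube, hence also at $(M,X)$.
\end{proof}

Thus $\Pi$ acts in both cases. If $X$ and $X'$ are combings of $M$ with the same Euler class in $V$, then $X'=X\cdot K$ with $K$ of finite order. This change is balanced in $U(K,R)$, so
\begin{equation}\label{transport}
f(M,X')=\big(T_{\varphi(X')-\varphi(X)}f\big)(M,X).
\end{equation}

\begin{lemma}\label{leibniz}
Let $(M_I,X^I)$ be a $k$-cube in $\cC_V$ with $k>n$. If $f:\cC_V\to G$ and $F:\cM\times V\times\Pi\to G$ have degree at most $n$, then
$$\sum_I(-1)^{|I|}\big(T_{-\varphi(X^I)}f\big)(M_I,X^I)=0,\qquad\sum_I(-1)^{|I|}F\big(M_I,e(X^I),\varphi(X^I)\big)=0.$$
\end{lemma}

\begin{proof}
The invariants $\eps$ and $p$ have degrees at most one and two. So $\varphi(X^I)=\sum_{J\subset I}a_J$, where $a_J=0$ for $|J|\geq3$, and $a_J$ has no $\Z/2$ component for $|J|=2$. Write
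$$T_{-\varphi(X^I)}=T_{-a_\emptyset}\prod_{J\neq\emptyset}\Big(1+\mathbf 1_{J\subset I}\,(T_{-a_J}-1)\Big).$$
The function $\mathbf 1_{J\subset I}$ is a monomial of degree $|J|$ in the variables $\mathbf 1_{i\in I}$, and $T_{-a_J}-1$ lowers the degree by at least $|J|$. An invariant of degree at most $r$ restricts on the cube to a polynomial of degree at most $r$ in these variables. After expansion, every term is thus a polynomial of degree at most $n$, and its alternating sum vanishes.

The second identity follows from the same expansion for the translations of $V\times\Pi$, since $e$ has degree at most one.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and of its consequences}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{leibniz}, the map $F\mapsto f$ takes values in the invariants of degree at most $n$.

\emph{Lifting cubes.} Say that $(M,v)\in\cM\times V$ is \emph{realized} if $v=e(X)$ for some $(M,X)\in\cC_V$. A \emph{standard cube} consists of a pair $(M,v)$, disjoint \LP-surgeries on genuine handlebodies of $M$, and translations $v_1,\dots,v_s$ of $V$. Call it \emph{liftable} if $(M,v)$ is realized and every $v_j/2$ is an integral class of $M$. By Lemma~\ref{lift}(iii) and modifications along knots, a liftable cube is the image of a cube of $\cC_V$. It stays liftable after any further disjoint \LP-surgery on a genuine handlebody.

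Every standard cube becomes liftable after one such surgery $D$. Indeed, choose a combing $X$ of $M$, an integer $d$, and knots of classes $d(v-e(X))/2$ and $dv_j/2$ away from the handlebodies. Let $D$ consist of the $d$-torus surgeries along these knots, joined by arcs. We can find $n+1$ disjoint surgeries $D_1,\dots,D_{n+1}$ of this kind. Write $M(D_I)$ for the result of those indexed by $I$.

\emph{Surjectivity.} Let $f$ have degree at most $n$. If $X$ realizes $(M,v)$, set
$$F(M,v,a)=\big(T_{a-\varphi(X)}f\big)(M,X).$$
This is independent of $X$ by \eqref{transport}, and $F(M,e(X),\varphi(X))=f(M,X)$. By Lemma~\ref{leibniz}, $F(\cdot,\cdot,a)$ has zero variation along liftable cubes of dimension greater than $n$.

For an arbitrary pair $(M,v)$, choose disjoint surgeries $D_1,\dots,D_{n+1}$ on genuine handlebodies such that every $(M(D_i),v)$ is realized. Set
\begin{equation}\label{extrapolate}
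F(M,v,a)=-\sum_{I\neq\emptyset}(-1)^{|I|}F\big(M(D_I),v,a\big).
\end{equation}
This agrees with the first definition on realized pairs. A second family $(D_i')$ can be isotoped off the first. Both versions of \eqref{extrapolate} then equal
$$\sum_{I,I'\neq\emptyset}(-1)^{|I|+|I'|}F\big(M(D_I)(D'_{I'}),v,a\big),$$
so $F$ is well defined.

It remains to bound the degree of $F$. Taking differences of total weight $w$ in the variable $a$ amounts to replacing $f$ by an invariant of degree at most $n-w$, by Lemma~\ref{translations}(i). Consider a standard cube of dimension greater than $n-w$, and choose each $D_i$ so that it makes the cube liftable. The same $D_i$ can be used in \eqref{extrapolate} at every vertex. The variation along the cube is then a combination of variations along liftable cubes, and these vanish by Lemma~\ref{leibniz}. Standard cubes suffice, by Subsection~\ref{handlebodies}. So $F$ has degree at most $n$.

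\emph{Injectivity.} Suppose that $F$ has degree at most $n$ and induces $f=0$. Let $X$ realize $(M,v)$, and let $a\in\Pi$. Choose two combings $\beta,\beta'$ of a rational homology ball $N$ whose defect maps to $a-\varphi(X)$ in $\Pi$. Let $a_0$ be the variation of $\varphi$ under connected sum with $\beta$.

For $j\geq1$, the connected sum of $(M,X)$ with $\beta'$ and $j-1$ copies of $\beta$ shows that $F(M\sharp jN,v,a+ja_0)=0$. As a function of $j\geq0$, this expression has zero $(n+1)$st difference. So it also vanishes at $j=0$, and $F$ vanishes on realized pairs. Since $F$ has degree at most $n$, it satisfies \eqref{extrapolate}. Hence $F=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rational}]
Let $F$ be $\Q$-valued, of degree at most $n$. The difference operator $\Delta$ along $\Z/2$ satisfies $\Delta^{n+1}=(-2)^n\Delta$, so $F$ does not depend on the parity. It is a polynomial in the coordinates of $V$ and $\Q$, because its differences of order $n+1$ vanish. Each partial derivative is $\log(1+\Delta')$, where $\Delta'$ is the corresponding unit difference. So the coefficient of $v^\alpha t^j$ has degree at most $n-|\alpha|-2j$. Conversely, a polynomial with such coefficients has degree at most $n$.
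\end{proof}

\begin{proof}[Proof of Corollary~\ref{noext}]
The first assertion is Theorem~\ref{magot} applied in $M\cup C$. Suppose that $H\neq H_\partial$. By Theorem~\ref{main} for $V=H$, a finite type extension of $h\circ p$ has the form $F(M,e(X),\eps(X))$. Uniqueness for $V=0$ then gives $F(M,0,\eta)=h(t)$ for all $(\eta,t)\in\Z/2\times\Q$. So $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spheres}]
Take $M_0=S^3$, so that $\cM$ is the set of all rational homology spheres. Part (i) follows from Theorem~\ref{main} and from the fact that $p_1$ and $\eps$ are of finite type. Part (ii) is Corollary~\ref{rational}.
\end{proof}

\begin{thebibliography}{GGP}

\bibitem[AL]{AL} E.~Auclair and C.~Lescop, \emph{Clover calculus for homology 3-spheres via basic algebraic topology}, Algebr. Geom. Topol. 5 (2005).

\bibitem[DM]{DM} F.~Deloup and G.~Massuyeau, \emph{Quadratic functions and complex spin structures on three-manifolds}, Topology 44 (2005).

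\bibitem[GGP]{GGP} S.~Garoufalidis, M.~Goussarov and M.~Polyak, \emph{Calculus of clovers and finite type invariants of 3-manifolds}, Geom. Topol. 5 (2001).

\bibitem[Go]{Go} R.~Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. 148 (1998).

\bibitem[Jo]{Jo} D.~Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. 22 (1980).

\bibitem[KM]{KM} P.~Kronheimer and T.~Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem[Le]{Le} C.~Lescop, \emph{On homotopy invariants of combings of three-manifolds}, Canad. J. Math. 67 (2015), arXiv:1209.2785.

\bibitem[Ma]{Ma} J.-M.~Magot, \emph{Variation formulas for an extended Gompf invariant}, arXiv:1703.03219.

\bibitem[MH]{MH} Y.~Mandin-Hubl\'e, \emph{On perturbative invariants of combed three-manifolds}, arXiv:2510.19633.

\bibitem[Mas]{Mas} G.~Massuyeau, \emph{Spin Borromean surgeries}, Trans. Amer. Math. Soc. 355 (2003).

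\bibitem[MM]{MM} G.~Massuyeau and J.-B.~Meilhan, \emph{Characterization of $Y_2$-equivalence for homology cylinders}, J. Knot Theory Ramifications 12 (2003), arXiv:math/0203179.

\bibitem[Mo]{Mo} D.~Moussard, \emph{Finite type invariants of rational homology 3-spheres}, Algebr. Geom. Topol. 12 (2012), arXiv:1203.1603.

\bibitem[Wa]{Wa} C.~T.~C.~Wall, \emph{Non-additivity of the signature}, Invent. Math. 7 (1969).

\end{thebibliography}

\end{document}
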